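\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Unramified cohomology of finite simple groups]{Degree 3 unramified cohomology of finite simple groups}
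\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a finite group $\Gamma$, we write $\C(\Gamma)$ for the field of $\Gamma$-invariant rational functions on a faithful complex representation, and $H^d_\nr(\Gamma)$ for the unramified cohomology group $H^d_\nr(\C(\Gamma)/\C, \QZ)$ of \cite{CTO}. These groups do not depend on the representation, and for $d > 0$ they vanish if $\C(\Gamma)$ is stably rational. They are the usual obstructions in Noether's problem. Saltman \cite{Sa84} found $p$-groups with $H^2_\nr \ne 0$, and Peyre \cite{Pe} found $p$-groups with $H^2_\nr = 0$ and $H^3_\nr \ne 0$.

Bogomolov conjectured that these obstructions vanish for simple groups, see \cite{Bo} and \cite[Conjecture 1.1]{BPT}. Kunyavski\u{\i} \cite{Ku} settled the first case:
\begin{equation}
\text{\emph{$H^2_\nr(S) = 0$ for every finite simple group $S$.}}
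\end{equation}
The results in higher degree concern those unramified classes that come from $H^d(S, \Z/\ell)$ for a prime $\ell$. Such classes vanish for alternating groups \cite{BoP}. For groups of Lie type in characteristic $p$, their vanishing is given by \cite[Theorem 1.4]{BPT}, provided that $\ell \ne p$, that $\ell \ne 2, 3$ in types $F_4$, $E_6$, $E_7$, and that $\ell \ne 2, 3, 5$ in type $E_8$.

We take up the next case of the conjecture, degree 3, allowing every prime and every unramified class. Groups of Lie type and the parameter $q$ are defined in \ref{notation}.

\begin{MT}
\textup{(1)} Let $S$ be a finite simple group of Lie type in characteristic $p$. Then $H^3_\nr(S)$ is a $p$-group. It is zero if $S$ is not a Suzuki or Ree group and either $p \ge 11$ or $q > 125$.

\textup{(2)} $H^3_\nr(S) = 0$ for all but finitely many finite simple groups $S$.
\end{MT}

This falls short of the full conjecture in two ways. We prove nothing in degrees 4 and higher. And in degree 3 we leave a finite set of groups undecided: the sporadic groups, the Tits group, the small alternating groups and, at the prime $p$ only, finitely many groups of Lie type.

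For $\ell \ne p$, we show that each class in $H^3(S, \QZ)$ comes from the ambient algebraic group and is either a Chern class or is detected by three commuting elements of $S$. The model for this is the work of Merkurjev \cite{Me02, Me16b} and Garibaldi \cite{Ga} on unramified invariants of connected groups. The additional difficulty for a finite group is that the detecting elements have to be found over $\F_q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commuting triples}

\begin{para} \label{facts}
Let $\Gamma$ be finite. We identify $H^3(\Gamma, \QZ)$ with $H^4(\Gamma, \Z)$ via the Bockstein. A class $\alpha$ in this group takes a value in $H^3(L, \QZ)$ on each $\Gamma$-torsor over each field $L \supseteq \C$. Write $\iota(\alpha) \in H^3(\C(\Gamma), \QZ)$ for its value on the generic torsor. We call $\alpha$ \emph{negligible} if $\iota(\alpha) = 0$. A negligible class vanishes on every torsor \cite[Part I, 12.3]{GMS}, so it stays negligible under pullback along any homomorphism of finite groups. We use three facts.
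\begin{enumerate}
\item[(a)] \emph{$H^3_\nr(\Gamma)$ is contained in the image of $\iota$} \cite[Theorem 5.3]{Sa95}.
\item[(b)] \emph{The second Chern class of a complex representation is negligible.} More precisely, the kernel of $\iota$ is the image of $\mathrm{CH}^2(B\Gamma)$, see \cite{Pe}.
\item[(c)] \emph{An $\ell$-primary class is negligible if its restriction to a Sylow $\ell$-subgroup $P$ is negligible.} This holds because $[\C(P) : \C(\Gamma)]$ is prime to $\ell$.
\end{enumerate}
\end{para}

\begin{defn}
Commuting elements $z, x, y \in \Gamma$ give a homomorphism $\Z^3 \to \Gamma$. We write $\alpha(z, x, y)$ for the pullback of $\alpha$ to $H^3(\Z^3, \QZ) = \QZ$.
\end{defn}

\begin{lem} \label{abelian}
If $\iota(\alpha)$ is unramified, then the restriction of $\alpha$ to every abelian subgroup is negligible. If the restriction to every abelian subgroup is negligible, then $\alpha$ vanishes on every commuting triple.
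\end{lem}

\begin{proof}
For $A \subseteq \Gamma$ abelian, $\C(A)$ is a finite extension of $\C(\Gamma)$, and it is rational by Fischer's theorem. An unramified class stays unramified over $\C(A)$, hence dies there.

The field $L = \C((t_1))((t_2))((t_3))$ has absolute Galois group $\widehat{\Z}^3$. A commuting triple therefore defines a torsor over $L$ under the abelian group that it generates. The value of $\alpha$ on this torsor is $\alpha(z,x,y) \in \QZ = H^3(L, \QZ)$.
\end{proof}

\begin{para} \label{ladic}
From now on, $k$ is an algebraic closure of $\F_p$ and $\ell$ is a prime different from $p$. For a linear algebraic group $H$ over $k$, we write $H^*(BH)$ for \'etale cohomology with coefficients in $\Z_\ell$. We ignore Tate twists, which is harmless up to units.

Suppose that $H$ is connected reductive, with maximal torus $T$, cocharacter lattice $\Lambda$, and coroot lattice $\Lambda_r$. Then $H$ and $BH$ have the same $\ell$-adic cohomology as the corresponding compact Lie group and its classifying space \cite{Frl}. In particular, restriction to $T$ gives the following identifications.
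\begin{itemize}
\item $H^4(BH)$ is the group of Weyl-invariant quadratic forms $\Lambda \to \Z_\ell$, by \cite[Theorem 6]{He}.
\item For $m$ a power of $\ell$, $H^2(BH, \Z/m) = \Hom(\Lambda/\Lambda_r, \Z/m)$. This group classifies central extensions of $H$ by $\mu_m$.
\end{itemize}
For a finite subgroup $\Gamma \subset H(k)$, the group $H^4(B\Gamma)$ is the $\ell$-primary part of $H^4(\Gamma, \Z)$. As $H(k)$ is locally finite, a class $\omega \in H^4(BH)$ has a value on each commuting triple in $H(k)$. We write $b_\omega$ for the polar form of $\omega$ and $\widetilde{H}$ for the simply connected cover of the derived group of $H$.
\end{para}

The next lemma is a version of the calculation of Chern--Simons invariants of commuting triples in compact groups, for which see \cite{BFM}.

\begin{lem} \label{formula}
Let $m$ be a power of $\ell$ and $\zeta \in k$ a primitive $m$-th root of unity. Let $\la, \nu \in \Lambda$ be such that $z := \la(\zeta)$ is central in $H$ and $m\nu \in \Lambda_r$, and put $c := (m\nu)(\zeta) \in \widetilde{H}(k)$. Suppose that $x, y \in H(k)$ agree, modulo the central torus of $H$, with the images of two elements of $\widetilde{H}(k)$ whose commutator is $c$. Then $z, x, y$ commute, and for each $\omega \in H^4(BH)$ the order of $\omega(z,x,y)$ equals the order of $b_\omega(\la, \nu)$ in $\Z/m$.
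\end{lem}

\begin{proof}
The image of $c$ in $H$ is $\nu(\zeta^m) = 1$, so the three elements commute.

Put $C := \Z/m$. The cochain complex of $BC$ is quasi-isomorphic to the sum of $\Z_\ell$ in degree $0$ and copies of $\Z_\ell \xrightarrow{m} \Z_\ell$ in degrees $(1,2)$, $(3,4)$, and so on. For each closed subgroup $\Delta$ of $H$ we obtain a decomposition
\[
H^4(BC \times B\Delta) = H^4(B\Delta) \oplus H^2(B\Delta, \Z/m) \oplus H^0(B\Delta, \Z/m),
\]
natural in $\Delta$. Pull $\omega$ back along the homomorphism $C \times H \to H$ given by $(i, h) \mapsto z^i h$, and let $\theta \in H^2(BH, \Z/m)$ be the middle component.

First take $\Delta = T$. The pullback of $\omega$ along $(\la, \mathrm{id}) \colon \mathbb{G}_m \times T \to T$ is $\omega + t\, b_\omega(\la, -) + t^2 \omega(\la)$, where $t$ generates $H^2(B\mathbb{G}_m)$. Hence $\theta$ is, up to a unit, the homomorphism $b_\omega(\la, -)$ mod $m$.

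Next take $\Delta = \langle x, y \rangle$. The two outer components are pulled back from $\Delta$ and from $C$, so they vanish on the triple. The middle one is the Bockstein of $\chi \cup \theta$ for a faithful character $\chi \colon C \to \QZ$. Therefore $\omega(z,x,y)$ has the same order as the commutator of lifts of $x$ and $y$ to the central extension of $H$ defined by $\theta$. The preimage of the central torus is central in that extension, because the torus is connected. So this commutator is the image of $c$ under the lift of $\widetilde{H} \to H$ to the extension, and that image is $\zeta^{\theta(\nu)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degree 4 classes of groups of Lie type}

\begin{para} \label{notation}
Let $G$ be a simple simply connected group over $k$ and $F$ a Steinberg endomorphism of $G$, as in \cite{St}. By a \emph{group of Lie type} we mean $S = G^F/Z(G)^F$. The map $F$ acts on the characters of an $F$-stable maximal torus as $q$ times an isometry, for some real $q > 1$. For the Suzuki and Ree groups $q^2$ is an odd power of $p$. In all other cases $q$ is a power of $p$.

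Let $Z$ be the $\ell$-primary part of $Z(G)^F$, and put
\[
\Gb := G/Z \quad \text{and} \quad \Gamma := G^F/Z.
\]
The map $\Gamma \to S$ has central kernel of order prime to $\ell$. Write $\Lambda$ for the cocharacter lattice of $\Gb$, and $\kappa$ for the Weyl-invariant quadratic form that is $1$ on the coroots of long roots. By \ref{ladic},
\begin{equation} \label{integral}
H^4(B\Gb) = \{ N\kappa \mid N \in \Z_\ell,\ N\kappa(\Lambda) \subseteq \Z_\ell \}.
\end{equation}
\end{para}

\begin{lem} \label{surj}
The restriction $H^4(B\Gb) \to H^4(B\Gamma)$ is surjective, and $q^2 - 1$ kills $H^4(B\Gamma)$.
\end{lem}

\begin{proof}
The map $B\Gamma \to B\Gb$ is a bundle with fiber $\Gb/\Gamma = G/G^F$, and the Lang map identifies this fiber with $G$. Since $\Gb$ is connected, the Leray spectral sequence has $E_2^{ij} = H^i(B\Gb, H^j(G, \Z_\ell))$ with constant coefficients. For $j = 0, \dots, 4$ the groups $H^j(G, \Z_\ell)$ are $\Z_\ell$, $0$, $0$, $\Z_\ell$, $0$. Also $H^1(B\Gb) = 0$. So the only nonzero term of total degree 4 is $E_2^{4,0}$, which proves surjectivity. Finally, $F$ is the identity on $\Gamma$ and multiplies $\kappa$ by $q^2$.
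\end{proof}

(The use of the Lang map here goes back to Quillen and Friedlander \cite{Frl}. For split simply connected groups, an unpublished calculation of $H^4(G^F, \Z)$ by Grodal is reported in \cite[\S1.1]{JFT}.)

The \emph{index} of a representation $\rho$ of $\Gb$ is the integer $n_\rho$ such that half the sum of the squares of the weights of $\rho$ equals $n_\rho \kappa$. Thus $c_2(\rho) = -n_\rho \kappa$. Weyl modules have the same weights as the irreducible representations in characteristic zero, so the familiar Dynkin indices all occur over $k$.

\begin{lem} \label{chern}
If $n_\rho$ divides $N$ in $\Z_\ell$ for some representation $\rho$ of $\Gb$, then the restriction of $N\kappa$ to $\Gamma$ is negligible.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $\Gamma$. As $\ell \ne p$, the representation $\rho|_P$ lifts to the Witt vectors of $k$, and so gives a complex representation of $P$. Chern classes are compatible with specialization, so $N\kappa|_P$ is a multiple of $c_2$ of this complex representation. Apply \ref{facts}(b) and (c).
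\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Primes different from the characteristic}

We keep the notation of \ref{notation}. This section is devoted to the following splitting principle.

\begin{prop} \label{cross}
An $\ell$-primary class $\alpha \in H^4(\Gamma, \Z)$ is negligible as soon as its restriction to every abelian subgroup of $\Gamma$ is negligible.
\end{prop}

We begin by constructing commuting triples fixed by $F$.

\begin{lem} \label{comm}
For every Steinberg endomorphism $F$ of $\SL_n$, each $F$-fixed central element is the commutator of two elements of $\SL_n^F$.
\end{lem}

\begin{proof}
After conjugating, $F$ is the standard split or unitary Frobenius map. Let the element be $\zeta I_n$, with $\zeta$ of order $d$. The block diagonal embedding $\SL_d \to \SL_n$ commutes with $F$, so we may assume that $n = d$.

Suppose that $x, y \in \SL_d(k)$ have commutator $\zeta I_d$. The eigenvalues of $x$ form a coset of $\mu_d$, so $\det x = 1$ forces $x^d = (-1)^{d-1}$. The same holds for $y$. These relations, together with $xy = \zeta yx$, present the matrix algebra $M_d(k)$. Hence such pairs exist and form a single orbit under conjugation by $\SL_d$. This orbit is $F$-stable, so it has an $F$-fixed point by the Lang--Steinberg theorem.
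\end{proof}

\begin{lem} \label{typeA}
Let $d > 1$ be a power of $\ell$, let $n > d$ be a multiple of $d$, and let $\zeta$ be a primitive $d$-th root of unity. Put $z := \diag(\zeta I_d, I_{n-d})$. Suppose that $x, y \in \SL_n(k)$ commute with $z$ and have commutator $\zeta I_n$. If a class $N\kappa \in H^4(B(\SL_n/\mu_d))$ vanishes on the image of $(z, x, y)$, then $d$ divides $N$.
\end{lem}

\begin{proof}
Let $H$ be the image in $\SL_n/\mu_d$ of $\SL_n \cap (\GL_d \times \GL_{n-d})$. It is connected, it contains the images of $z, x, y$, and $\widetilde{H} = \SL_d \times \SL_{n-d}$. We apply Lemma \ref{formula} with $m = d$ and
\begin{align*}
\la &= (1-d, 1, \dots, 1;\ 0, \dots, 0), \\
d\nu &= (1-d, 1, \dots, 1;\ 1, \dots, 1, 1-n+d),
\end{align*}
where the semicolon follows the $d$-th entry. Then $\la(\zeta) = z$, the vector $d\nu$ is in the coroot lattice of $H$, and $(d\nu)(\zeta) = \zeta I_n$. The polar form of $\kappa$ is the dot product, and
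\[
\la \cdot \nu = \frac{(1-d)^2 + (d-1)}{d} = d - 1.
\]
Hence $d$ divides $N(d-1)$.
\end{proof}

\begin{lem} \label{exc}
Let $(G, m)$ be one of $(G_2, 2)$, $(F_4, 3)$, $(E_8, 4)$, $(E_8, 5)$, and let $\ell$ be the prime dividing $m$. Suppose that $G^F$ is not a Ree group and that $q \equiv \pm 1 \bmod m$. Then $G^F$ contains a commuting triple on which $\kappa$ takes a value of order $m$.
\end{lem}

\begin{proof}
Choose a sign $\varepsilon$ with $\varepsilon q \equiv 1 \bmod m$. Because $-1$ belongs to the Weyl group, there is an $F$-stable maximal torus $T$ on which $F$ acts by $t \mapsto t^{\varepsilon q}$. Number the simple roots as in Bourbaki, and take $i = 2$, $2$, $3$, $5$ respectively in the four cases. Then $\alpha_i$ is long and has coefficient $m$ in the highest root.

Let $H$ be generated by $T$ and the root subgroups of those roots whose $\alpha_i$-coefficient is divisible by $m$. Its Dynkin diagram is the extended diagram of $G$ with $\alpha_i$ removed. So $\widetilde{H}$ is respectively
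\[
\SL_2 \times \SL_2, \quad \SL_3 \times \SL_3, \quad \SL_2 \times \SL_8, \quad \SL_5 \times \SL_5.
\]
The map $F$ sends the root subgroup of $\beta$ to that of $\varepsilon\beta$. It therefore preserves $H$ and lifts to each factor of $\widetilde{H}$.

Let $\la$ be the fundamental coweight $\varpi_i^\vee$, which is a cocharacter because $G$ is adjoint, and let $\nu := \alpha_i^\vee$. The coroot of the highest root has coefficient $m$ at $\alpha_i^\vee$, so $m\nu$ lies in the coroot lattice of $H$. The elements $z = \la(\zeta)$ and $c = (m\nu)(\zeta)$ are central in $H$ and $\widetilde{H}$ respectively. They are fixed by $F$ because $\zeta^{\varepsilon q} = \zeta$. Lemma \ref{comm}, applied in each factor, writes $c$ as a commutator in $\widetilde{H}^F$. Since
\[
b_\kappa(\la, \nu) = \kappa(\alpha_i^\vee)\, \langle \alpha_i, \la \rangle = 1,
\]
Lemma \ref{formula} gives the claim.
\end{proof}

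\begin{proof}[Proof of Proposition \ref{cross}]
By Lemma \ref{surj}, $\alpha$ is the restriction of some $N\kappa \in H^4(B\Gb)$. By Lemma \ref{abelian}, it vanishes on all commuting triples in $\Gamma$. In view of Lemma \ref{chern}, it suffices to find a representation of $\Gb$ whose index divides $N$. All divisibilities below are in $\Z_\ell$, and $V$ denotes the natural representation of a classical group.

\smallskip
\emph{Suzuki and Ree groups.} Here $Z = 1$, and $G$ has a representation of index $1$, $2$, or $6$ according as it has type $C_2$, $G_2$, or $F_4$. As $\ell \ne p$, this leaves only ${}^2G_2$ with $\ell = 2$ and ${}^2F_4$ with $\ell = 3$. In the first case the Sylow 2-subgroup is abelian, and we conclude by \ref{facts}(c). In the second, $q^2 - 1$ is prime to 3, so $\alpha = 0$ by Lemma \ref{surj}. We exclude these groups for the rest of the proof.

\smallskip
\emph{Type $A_{n-1}$.} We have $\Gb = \SL_n/\mu_d$ with $d$ a power of $\ell$. If $d = 1$, then $V$ has index 1, so assume $d > 1$. The form $\kappa$ takes the value $n(n-1)/2d^2$ on $(n/d)\varpi_1^\vee \in \Lambda$. If $n/d$ is prime to $\ell$, then \eqref{integral} shows that $2n$ divides $N$, and $2n$ is the index of the adjoint representation.

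Suppose that $\ell$ divides $n/d$, and take $F$ in standard form. As $F$ fixes $\mu_d$, it fixes the element $z$ of Lemma \ref{typeA}. Lemma \ref{comm} gives a pair in $\SL_d^F$ with commutator $\zeta I_d$, and we let $x, y$ be its block diagonal image. Lemma \ref{typeA} shows that $d$ divides $N$. On the other hand, $\wedge^d V$ is a representation of $\Gb$ of index
\[
\binom{n-2}{d-1} = \frac{(n-2)(n-3) \cdots (n-d)}{(d-1)!}.
\]
For $j \le d$ the integers $n - j$ and $j$ have the same $\ell$-adic valuation, so this index is $d$ times a unit.

\smallskip
\emph{Types $B$, $C$, $D$ with $\ell$ odd.} We have $Z = 1$, and $V$ has index 1 or 2.

\smallskip
\emph{Type $C_n$ with $\ell = 2$.} Here $\Gb = \PSp_{2n}$ and $\kappa(\varpi_n^\vee) = n/4$. The representations $\wedge^2 V$ and $S^2 V$ have indices $2n - 2$ and $2n + 2$. If $n$ is odd, then 4 divides $N$ by \eqref{integral}, and one of the two indices is $4$ mod $8$. If $n$ is even, then both indices are $2$ mod $4$, and we need $N$ to be even. For $n \equiv 2 \bmod 4$ this follows from \eqref{integral}. We postpone the case $4 \mid n$.

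\smallskip
\emph{Types $B_n$ $(n \ge 3)$ and $D_n$ $(n \ge 4)$ with $\ell = 2$, other than ${}^3D_4$.} The group $Z$ contains the kernel of $V$, so $\varpi_1^\vee$ belongs to $\Lambda$. As $\kappa(\varpi_1^\vee) = 1/2$, the number $N$ is even. If $Z$ equals the kernel of $V$, we are done, since $V$ has index 2.

Otherwise $\Gb = \PSO_{2n}$ and $\kappa(\varpi_n^\vee) = n/8$. Now $\wedge^2 V$ and $S^2 V$ have indices $4n - 4$ and $4n + 4$. If $n$ is odd, then 8 divides $N$, and one of these indices is $8$ mod $16$. If $n$ is even, then both are $4$ mod $8$, and we need 4 to divide $N$. For $n \equiv 2 \bmod 4$ this follows from \eqref{integral}.

\smallskip
\emph{The groups $\PSp_{2n}$ and $\PSO_{2n}$ with $\ell = 2$ and $4 \mid n$.} The representation $V$ gives a map $\Gb \to \SL_{2n}/\mu_2$. The form $\kappa$ of the target is integral, because its value on $n\varpi_1^\vee$ is $n(2n-1)/4$. It pulls back to $\kappa$ in the symplectic case and to $2\kappa$ in the orthogonal case. So $\alpha$ is the pullback of $N\kappa$ or of $(N/2)\kappa$ respectively. The required divisibility follows from Lemma \ref{typeA} with $d = 2$, once we find $z, x, y$ as in that lemma inside the image of $G^F$ in $\SL_{2n}$.

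In the symplectic case, take $x, y$ from Lemma \ref{comm} in the diagonal copy of $\SL_2(q)$ in $\SL_2(q)^n \subset \Sp_{2n}(q)$, and let $z$ be $-1$ in the first factor and $1$ in the others.

In the orthogonal case, $F$ is split, because $n$ is even and $F$ fixes the whole center. The image of $G^F$ is then the spinor kernel of the hyperbolic form of dimension $2n$ over $\F_q$. This form is the sum of $2n$ squares, as both have discriminant 1. Take $z = \diag(-1, -1, 1, \dots, 1)$, and let $x$ and $y$ be block diagonal with $n$ blocks
\[
\begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
\]
respectively. Each of $z$, $x$, $y$ is a product of an even number of reflections in vectors of equal norm, so it lies in the spinor kernel.

\smallskip
\emph{The remaining groups.} There are $F$-stable inclusions $G_2 \subset F_4 \subset G$ for $G$ of type $F_4$, $E_6$ (twisted or not), $E_7$, or $E_8$, and $G_2 \subset \Spin_8$ for ${}^3D_4$. They carry long root subgroups to long root subgroups, so $\kappa$ restricts to $\kappa$. Hence, whenever Lemma \ref{exc} applies to $G$ or to one of these subgroups, its number $m$ divides $N$. The congruence $q \equiv \pm 1 \bmod m$ is automatic for $m = 2, 3, 4$. If $G = E_8$, $\ell = 5$, and the congruence fails, then $\alpha = 0$ by Lemma \ref{surj}. Otherwise we use the following table.
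\begin{center}
\begin{tabular}{c|c|c|c||c}
type & $\ell$ & divisor of $N$ & reason & index used \\
\hline
$G_2$, ${}^3D_4$ & $2$ & $2$ & triple in $G_2$ & $2$ \\
$F_4$, $E_6$ & $2$ & $2$ & triple in $G_2$ & $6$ \\
$F_4$ & $3$ & $3$ & triple in $F_4$ & $6$ \\
$E_6$ & $3$ & $3$ & triple in $F_4$ & $24$ \\
$E_7$ & $2$ & $4$ & $\kappa(\varpi_7^\vee) = 3/4$ & $36$ \\
$E_7$ & $3$ & $3$ & triple in $F_4$ & $12$ \\
$E_8$ & $2$ & $4$ & triple in $E_8$ & $60$ \\
$E_8$ & $3$ & $3$ & triple in $F_4$ & $60$ \\
$E_8$ & $5$ & $5$ & triple in $E_8$ & $60$
\end{tabular}
\end{center}
The indices 24 and 36 are those of the adjoint representations. In every other line $Z = 1$ and the index is that of the smallest nontrivial Weyl module. For the primes that do not appear in the table, $Z = 1$ and the index of that module is a unit.
\end{proof}

The comparison of integral forms with indices in this proof is the one used to compute degree 3 invariants of split semisimple groups in \cite[Part II]{GMS}, \cite{Me16a}, and \cite{BR}.

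%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The defining characteristic}

At the prime $p$ there is usually no cohomology in degree 3 at all.

\begin{prop} \label{defining}
The group $H^3(G^F, \QZ)$ has no $p$-torsion in each of the following cases:
\begin{enumerate}
\item $G^F$ is not a Suzuki or Ree group, and $p \ge 11$ or $q > 125$;
\item $G^F$ is a Suzuki or Ree group and $q^2 \ge 13^6$;
\item $G$ is classical, of sufficiently large rank for the given $q$.
\end{enumerate}
In particular, it has $p$-torsion for only finitely many groups $G^F$, over all primes $p$.
\end{prop}

For (1) and (2) we use the torus weight method of Quillen \cite{Qu} and Hiller \cite{Hi}, with an estimate that does not involve the rank. Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup with unipotent radical $U$. Let $X$ be the character group of $T$.

\begin{lem} \label{weights}
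Suppose that $G^F$ is not a Suzuki or Ree group, and write $q = p^r$. Let $\la = \sum_{j=1}^t p^{i_j} \beta_j$, where $t \ge 1$, the $\beta_j$ are positive roots, and $i_j \ge 0$. If $\la$ belongs to $(F-1)X$, then
\[
q - 1 \le 2t\, p^{\lfloor r - r/t \rfloor}.
\]
\end{lem}

\begin{proof}
We have $F = q\sigma$ on $X$, for an isometry $\sigma$ that permutes the positive roots. Hence $p^{i+r}\sigma(\beta) \equiv p^i \beta$ modulo $(F-1)X$, and we may reduce each $i_j$ modulo $r$ at the cost of replacing $\beta_j$ with another positive root. We may also multiply $\la$ by a power of $p$. Among $t$ points on a circle of length $r$ there is a gap of length at least $r/t$, so we can arrange that $0 \le i_j \le r - r/t$ for all $j$.

Normalize the long roots to have length 1. Then $|\la| \le t\, p^{\lfloor r - r/t \rfloor}$. Being a nonempty sum of positive roots, $\la$ is not zero, so $\la = (q\sigma - 1)\mu$ for some nonzero $\mu \in X$. The long roots span $X \otimes \Q$, so $\langle \mu, \beta^\vee \rangle$ is a nonzero integer for some long root $\beta$. Hence $|\mu| \ge 1/2$ and $|\la| \ge (q-1)/2$.
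\end{proof}

\begin{proof}[Proof of Proposition \ref{defining}]
Since $H^3(G^F, \QZ)$ is dual to $H_3(G^F, \Z)$, it suffices to prove that $H^3(G^F, k) = 0$, or equivalently that $H_3(G^F, \F_p) = 0$.

The group $U^F$ is a Sylow $p$-subgroup, so $H^3(G^F, k)$ embeds in the $T^F$-invariants of $H^3(U^F, k)$. Some power of $F$ is a split Frobenius map, for a field $\F_Q$ say. Filter $U^F \subseteq U(\F_Q)$ by the height of roots. This is a $T^F$-stable central series, and each quotient $E$ embeds $T^F$-equivariantly in a sum of root groups $U_\beta(\F_Q)$. So the weights of $T^F$ on $E \otimes k$ have the form $p^i\beta$ with $\beta$ a positive root. The ring $H^*(E, k)$ is generated by the dual of $E \otimes k$ and its Bockstein. By the Lyndon--Hochschild--Serre spectral sequence, every weight of $T^F$ on $H^3(U^F, k)$ is therefore the negative of a sum $\la$ of $t$ terms $p^i\beta$, with $1 \le t \le 3$.

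Suppose that $H^3(G^F, k) \ne 0$. Then some such $\la$ is trivial on $T^F$, which means that it lies in $(F-1)X$. If $G^F$ is not a Suzuki or Ree group, Lemma \ref{weights} gives $p^r - 1 \le 6 p^{\lfloor 2r/3 \rfloor}$. This forces $q = 7$ or $p^{\lceil r/3 \rceil} \le 5$, and (1) follows. For a Suzuki or Ree group, $(F+1)\la$ lies in $(F^2 - 1)X$ and is a sum of at most six terms $p^i\beta$. Lemma \ref{weights}, applied to $F^2$, gives $q^2 - 1 \le 12 (q^2)^{5/6}$, and (2) follows.

We turn to (3), writing a prime for the commutator subgroup. In large rank, and up to a central subgroup of order prime to $p$, the group $G^F$ is either $\GL_n(q)'$ or $I(M)'$. Here $I(M)$ is the isometry group of a nondegenerate alternating, hermitian, or quadratic space $M$. (In characteristic 2, type $B$ gives the same finite groups as type $C$.) By \cite[Theorems A and B]{Frd}, the map on $H_3$ of these commutator subgroups given by adding a line, respectively a hyperbolic plane $\mathbb{H}$, is an isomorphism once $n$, respectively the Witt index, is large.

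The stable groups $\GL_\infty(q)$ and $I(\mathbb{H}^\infty)$ have no mod $p$ homology in positive degrees, by \cite{Qu} and \cite[Theorem III.4.6]{FP}. For quadratic forms with $p = 2$, this statement is to be read for the commutator subgroup; see also \cite[\S1.3]{SW}. In the other cases the abelianization has order prime to $p$. It acts trivially on the homology of the commutator subgroup, because each of its elements has a representative centralizing any given finite subgroup. So in all cases the stable commutator subgroup has no mod $p$ homology in positive degrees. This proves (3) for $\GL_n(q)'$ and for hyperbolic $M$.

For general $M$, write $M = M_0 \perp \mathbb{H}^g$ with $M_0$ anisotropic of dimension $e \le 2$. Since $\mathbb{H}^e \cong -M_0 \perp M_0$, the stabilization map $I(M)' \to I(M \perp \mathbb{H}^e)'$ factors through $I(M \perp -M_0)' \cong I(\mathbb{H}^{g+e})'$. For large $g$ it is thus both injective and zero on $H_3(-, \F_p)$, which proves (3).

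Finally, (1) and (2) leave finitely many values of $q$, and for each of these (3) leaves finitely many groups.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unramified classes and Hodge classes}

\begin{lem} \label{alt}
For large $n$, every class in $H^4(\Alt_n, \Z)$ is negligible.
\end{lem}

\begin{proof}
The groups $H_3(\Alt_n, \Z)$ stabilize \cite{Ha}. By the Barratt--Priddy--Quillen theorem \cite{BP}, their limit is $H_3$ of the universal cover of a component of $\Omega^\infty S^\infty$. By Whitehead's exact sequence, this is $\pi_3^s/\langle \eta^3 \rangle = \Z/12$.

It remains to see that $c_2$ of the permutation representation has order 12. On the subgroup generated by $(123)$ its nonzero Chern roots are $t, 2t$, so $c_2 = 2t^2$ has order 3. On the subgroup generated by $(1234)(56)$ they are $t, 2t, 3t, 2t$, so $c_2 = 23t^2$ has order 4. Now apply \ref{facts}(b).
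\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $S$ be of Lie type and let $\ell \ne p$. By \ref{facts}(a), an $\ell$-primary element of $H^3_\nr(S)$ is $\iota(\alpha)$ for an $\ell$-primary class $\alpha$. By Lemma \ref{abelian}, $\alpha$ is negligible on the abelian subgroups of $S$, so its inflation to $\Gamma$ is negligible on the abelian subgroups of $\Gamma$. That inflation is then negligible by Proposition \ref{cross}. The map $\Gamma \to S$ is an isomorphism on Sylow $\ell$-subgroups, so $\iota(\alpha) = 0$ by \ref{facts}(c). Hence $H^3_\nr(S)$ is a $p$-group.

As $Z(G)^F$ has order prime to $p$, the groups $H^3(S, \QZ)$ and $H^3(G^F, \QZ)$ have the same $p$-primary part. By \ref{facts}(a), it follows that $H^3_\nr(S) = 0$ in each case of Proposition \ref{defining}. This proves (1), and it proves (2) for groups of Lie type. Large alternating groups are covered by Lemma \ref{alt} and \ref{facts}(a), and cyclic groups by Fischer's theorem. By the classification of finite simple groups, only finitely many groups remain.
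\end{proof}

\begin{cor}
For all but finitely many finite simple groups $S$, the integral Hodge conjecture holds for cycles of codimension $2$ on every smooth projective model of $\C(S)$.
\end{cor}

\begin{proof}
Such a model is unirational, so $H^3_\nr(S)$ is isomorphic to the quotient of its integral Hodge classes of degree 4 by the algebraic ones \cite[Th\'eor\`eme 1.1]{CTV}.
\end{proof}

Away from $p$, the groups $H^3_\nr(S)$ do not vanish for lack of candidates, as the last example shows.

\begin{eg}[type $E_8$]
Let $S = E_8(q)$ with $p > 5$. \emph{The prime-to-$p$ part of the image of $\iota$ is cyclic, of order $60$ if $q \equiv \pm 1 \bmod 5$ and of order $12$ otherwise.} Indeed, by Lemmas \ref{surj} and \ref{chern}, each $\ell$-primary part is generated by $\iota(\kappa)$ and is killed by $60$ and by $q^2 - 1$. The lower bound comes from Lemma \ref{abelian} and the triples of Lemma \ref{exc}. By the Main Theorem, every nonzero element of this group is ramified.
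\end{eg}

\end{document}
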